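\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\n}{\mathsf{n}}

\title{Affine Fourier restriction to convex cones\\ on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hickman conjectured that the cone over any smooth convex body, suitably weighted, obeys the same scale-invariant restriction estimates as the light cone. In every dimension the whole conjecture is shown to follow from one local estimate in which a loss of $R^\delta$ is permitted. For cones in $\R^5$ the conjecture is then proved unconditionally for $1\le p<25/17$. This includes the Strichartz inequality, with an absolute constant.
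\end{abstract}

\paragraph{0. Introduction.} In \cite{H} Hickman proved a uniform restriction theorem for cones over convex plane curves and proposed an extension to all dimensions. To state it, let $\Sigma$ be the smooth boundary of a convex body $\Omega\subset\R^n$, with Gaussian curvature $\kappa$ and affine surface measure $\ud\mu:=\kappa^{1/(n+1)}\ud\sigma$. Write $\tilde\theta:=(\theta,1)$ and
\[
\Cn:=\{s\tilde\theta:\theta\in\Sigma,\ s>0\},\qquad \ud\mu_\Cn:=s^{n-2}\,\ud s\,\ud\mu(\theta),\qquad \alpha:=\frac{n-1}{n+1}.
\]
If $\Sigma=\{\phi=1\}$ with $\phi$ homogeneous of degree $1$, then $\Cn$ is the graph of $\phi$ and $\mu_\Cn$ is Hickman's measure $w^{1/(n+1)}\ud\xi/\phi$. Here $w=\kappa|\nabla\phi|^{n+1}$ on $\Sigma$, and $w$ is taken to be homogeneous of degree $0$, as scaling requires.

\begin{conj}[Hickman]
For $1\le p<\frac{2n}{n+1}$ and $q=\alpha p'$ one has
\begin{equation}\label{conj}
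\|\hat F\|_{L^q(\mu_\Cn)}\le A_{n,p}\|F\|_{L^p(\R^{n+1})}\qquad\text{for all }F\in\mathcal S(\R^{n+1}),
\end{equation}
with a constant independent of $\Sigma$.
\end{conj}

Using Nicola's slicing method \cite{N}, Hickman showed that \eqref{conj} follows from the affine restriction conjecture for $\Sigma$ on the critical line $q=\alpha p'$. Universal estimates of the latter kind were asked for by Carbery and Ziesler \cite{CZ}. For $n\ge3$ the available results impose further hypotheses, such as bounded multiplicity \cite{O2} or a polynomial, rotation-invariant structure \cite{St1}, or else concede a small loss \cite{L}. For the sphere, the restriction conjecture has recently been obtained in the preprints \cite{OAI,C}; these are not used here. The usual passage to the critical line \cite{TVV} depends on parabolic rescaling of a single family of caps. It is not available for a general convex body, whose caps may have arbitrary and unrelated shapes.

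Two results are proved here. The first is that, for cones, the critical line presents no additional obstacle: in every dimension, and throughout the conjectured range, a local estimate with a loss of $R^\delta$ implies \eqref{conj}. Thus Hickman's conjecture already follows from the affine restriction conjecture \emph{off} the critical line. The second is unconditional: if $n=4$ then \eqref{conj} holds for $1\le p<25/17$. This range contains the Strichartz exponent $p=10/7$, at which $q=2$.

The full conjecture is not settled. For $n\ge5$ the conclusion remains conditional on the local estimate, as does the range $25/17\le p<8/5$ for $n=4$.

The first result is stated and proved in the next section and the second in Section 2. A decoupling lemma is deferred to an appendix.

\paragraph{1. Passage to the critical line.} For a function $g$ on $\Sigma\times[\frac12,3]$, equipped with $\ud\mu\,\ud s$, define
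\[
Tg(x):=\int_\Sigma G_\theta(x\cdot\tilde\theta)\,\ud\mu(\theta),\qquad G_\theta(t):=\int e^{ist}g(\theta,s)\,\ud s .
\]
Given $P$, let $r=r(P)$ satisfy $r'=\alpha P$, and put $P_0:=\frac{2n}{n-1}$. Then $2\le r\le P$ whenever $P_0\le P\le2/\alpha$, and $r(P_0)=P_0$. The ball of radius $R$ about the origin is denoted by $B_R$.

\begin{thm}\label{removal}
Let $P_0\le P\le 2/\alpha$. Suppose that for each $\delta>0$ there is a constant $A_\delta$ such that
\begin{equation}\label{local}
\|Tg\|_{L^P(B_R)}\le A_\delta R^\delta\|g\|_{r}
\end{equation}
for all $\Sigma$, all $R\ge1$ and all $g$ supported in $(\Sigma\cap B_1)\times[\frac12,3]$. Then \eqref{conj} holds, uniformly in $\Sigma$, whenever $p'>P$.
\end{thm}

\begin{remark}
The proof exploits the fact that $Tg$ is a superposition of plane waves. This allows the set $\{|Tg|>\lambda\}$ to be localised, in frequency and in space, at scales polynomial in $1/\lambda$ and $1/\epsilon$, where $\epsilon$ is the size of the radial fibres of $g$. The resulting loss in $\lambda$ is harmless, and the loss in $\epsilon$ is recovered by a separate estimate.
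\end{remark}

Some preliminaries are needed. Implicit constants may depend on $n$, on exponents and on the small parameters of the argument, but never on $\Sigma$. A \emph{body} will mean a convex body in $\R^{n+1}$ symmetric about the origin. The \emph{spectrum} of a function is the support of its Fourier transform.

If $X(u)$ parametrises a section of $\Cn$ then, at the point $sX(u)$,
\[
\ud\mu_\Cn=s^{n-2}\Big|\det\big(\det(X,\partial_1X,\dots,\partial_{n-1}X,\partial_i\partial_jX)\big)_{i,j}\Big|^{1/(n+1)}\ud s\,\ud u.
\]
Indeed, this is the definition when $X=\tilde\theta$, and the right side is unchanged when $(X,s)$ is replaced by $(f(u)X,s/f(u))$. Hence a linear map of determinant $D$ multiplies $\mu_\Cn$ by $|D|^\alpha$. Where $\kappa>0$, let $\n$ be the outer normal to $\Cn$, normalised by $\ud\mu_\Cn=\ud\sigma_\Cn/|\n|$. Under a unimodular map $\n$ transforms by the inverse transpose. If $h$ is the distance from the origin to the tangent plane of $\Sigma$ at $\theta$, then
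\begin{equation}\label{conormal}
|\n(s\tilde\theta)|=s(1+h^2)^{1/2}\kappa(\theta)^{-1/(n+1)}.
\end{equation}
The first bound in the next lemma is Oberlin's curvature condition \cite{O1}.

\begin{lemma}\label{oberlin}
For every body $Z$ one has $\mu_\Cn(Z)\lesssim|Z|^\alpha$ and $\mu_\Cn\{\n\in Z\}\lesssim|Z|^\alpha$.
\end{lemma}

\begin{proof}
By John's theorem and unimodular invariance one may take $Z=B_\rho$. The part of the cone where $\pm\xi_j\ge|\xi|/\sqrt{n+1}$ is generated by a bounded piece of a convex hypersurface in $\{\pm\xi_j=1\}$. The area and the total curvature of this piece are $O(1)$. On the two sets in question one has $s\le\rho$ and $s\le\rho\kappa^{1/(n+1)}$, respectively. Their measures are therefore at most $\rho^{n-1}\int\kappa^{1/(n+1)}\ud\sigma$ and $\rho^{n-1}\int\kappa^{n/(n+1)}\ud\sigma$, and H\"older's inequality applies.
\end{proof}

The following is in the spirit of Gressman's determinant estimates \cite{Gr}.

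\begin{lemma}\label{det}
If $\nu$ is a finite measure on $\R^{n+1}$ and $t>0$, then
\[
\nu^{n+1}\{|\det(\xi_0,\dots,\xi_n)|\le t\}\lesssim\|\nu\|^n\sup\{\nu(Z):Z\text{ a body},\ |Z|\le2^{n+1}t\}.
\]
\end{lemma}

\begin{proof}
Order the vectors so that $\xi_j$ is, among $\xi_j,\dots,\xi_n$, farthest from the span of $\xi_0,\dots,\xi_{j-1}$. Call this distance $d_j$. In the Gram--Schmidt basis the coordinates of $\xi_n$ are bounded by $d_0,\dots,d_{n-1}$ and $t/(d_0\cdots d_{n-1})$; if the product vanishes, so does the last coordinate. Thus $\xi_n$ lies in a box of volume at most $2^{n+1}t$ determined by the other vectors. Now apply Fubini's theorem for each ordering.
\end{proof}

It will be combined with the change of variables identity
\begin{equation}\label{plane}
\Big\|\prod_{j=0}^nH_j(x\cdot\xi_j)\Big\|_{L^2(\R^{n+1})}=|\det(\xi_0,\dots,\xi_n)|^{-1/2}\prod_{j=0}^n\|H_j\|_{L^2(\R)}.
\end{equation}
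A form of the multilinear restriction theorem \cite{BCT} which needs no bounds on second derivatives is also required. Its proof follows Guth \cite{Gu}.

\begin{lemma}\label{multi}
Given $k\ge2$ and $\delta>0$ there is $\eta_0>0$ with the following property. Let $e_1,\dots,e_k\in\R^k$ be unit vectors with $|\det(e_1,\dots,e_k)|\ge t$, and let $R\ge1$. Let $E_j\ge0$ be bounded functions with spectra in $\{|\xi|\le R:|\xi\cdot e_j|\le\eta_0t|\xi|\}$, whose integrals over every ball of any radius $\rho$ are at most $\rho\Phi_j$. Then
\[
\int_{B_R}\prod_{j=1}^kE_j^{1/(k-1)}\lesssim t^{-O(1)}R^\delta\prod_{j=1}^k\Phi_j^{1/(k-1)}.
\]
\end{lemma}

\begin{proof}
At the cost of powers of $t$ one may assume that the $e_j$ are the coordinate vectors and that the apertures are $O(\eta_0)$. Take $1/\eta_0$ to be an integer. Fix a function $\omega\sim(1+|\cdot|)^{-2}$ on $\R$ with spectrum in $[-1,1]$, and let $\omega_\rho:=\rho^{-1}\omega(\cdot/\rho)$. Let $E_j^\rho$ be the convolution of $E_j$ with $\omega_\rho$ in every variable. Then $E_j\lesssim E_j^{1/R}$, and $E_j^\rho\lesssim\rho^{1-k}\Phi_j$.

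On the spectrum of $E_j^\rho$ one has $|\xi_j|\lesssim\eta_0/\rho$. Hence $E_j^\rho\lesssim\tilde E_j$, where $\tilde E_j$ is formed with $\omega_{\rho/\eta_0}$ in the $j$th variable and $\omega_\rho$ in the others. On a cube $Q$ of side $\rho/\eta_0$ the function $\tilde E_j$ is comparable to one independent of $x_j$, and its mean is $O(\inf_QE_j^{\rho/\eta_0})$. The Loomis--Whitney inequality gives
\[
\int_Q\prod_j(E_j^\rho)^{1/(k-1)}\le C\int_Q\prod_j(E_j^{\rho/\eta_0})^{1/(k-1)}
\]
with $C$ independent of $\eta_0$. Iterate from $\rho=1/R$ until $\rho\ge R$. If $\eta_0$ is small, the accumulated constant is $O(R^\delta)$.
\end{proof}

The lemma will be applied as follows. Suppose that $F(x)=\int_Se^{ix\cdot\xi}f\,\ud\sigma_\Cn$, where the unit normals on $S\subset\Cn$ lie within $\vartheta\le\frac12$ of a unit vector $e$. By convexity $|(\xi-\xi')\cdot e|\le\vartheta|\xi-\xi'|$ for $\xi,\xi'\in S$. In particular $S$ is a graph over $e^\perp$, and so, using Plancherel's theorem,
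\begin{equation}\label{flux}
\operatorname{spec}|F|^2\subset\{|\xi\cdot e|\le\vartheta|\xi|\},\qquad\sup_t\int_{x\cdot e=t}|F|^2\lesssim\|f\|_{L^2(\sigma_\Cn)}^2.
\end{equation}

To treat the whole cone, let $\Xi$ be the union of the \emph{layers} $\{2^k\tilde\theta:\theta\in\Sigma\}$, $k\in\mathbb Z$. Give the $k$th layer the measure $2^{k(n-1)}\mu$, and denote the resulting measure on $\Xi$ by $\mu$ also. Each point of $\Cn$ is uniquely $s\xi$ with $\xi\in\Xi$ and $1\le s<2$, and $\ud\mu_\Cn=s^{n-2}\ud s\,\ud\mu(\xi)$. Lemma \ref{oberlin} therefore holds for $\mu$. The operator $T$ extends by $Tg(x):=\int_\Xi G_\xi(x\cdot\xi)\,\ud\mu(\xi)$, and \eqref{conj} is dual to the boundedness of $T\colon L^{q'}(\Xi\times[1,2])\to L^{p'}$.

For $0<\epsilon\le1$ call $g$ \emph{$\epsilon$-normalised} if $|g|\le1$, $\|g\|_1\le1$ and $\|g(\xi,\cdot)\|_1\le\epsilon$ for all $\xi$. Let $\mathbf H(P,c,\delta)$ denote the assertion that
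\[
|\{x\in B_R:|Tg(x)|>\lambda\}|\lesssim R^\delta\epsilon^c\lambda^{-P}\|g\|_2^2
\]
for all $\Sigma$, all $R\ge1$, all $0<\epsilon,\lambda\le1$ and all $\epsilon$-normalised $g$ supported in $(\Sigma\cap B_R)\times[\frac12,3]$.

\begin{prop}\label{global}
For each $\eta>0$ there is $\delta>0$, depending only on $n$ and $\eta$, with the following property. If $P\ge1$, $0\le c\le1$ and $\mathbf H(P,c,\delta)$ holds, then
\[
|\{x\in\R^{n+1}:|Tg(x)|>\lambda\}|\lesssim(\lambda\epsilon)^{-4\eta}\epsilon^c\lambda^{-P}\qquad(0<\lambda\le1)
\]
for every $\epsilon$-normalised $g$ on $\Xi\times[1,2]$ whose non-zero fibres satisfy $\|g(\xi,\cdot)\|_1>\epsilon/2$.
\end{prop}

\begin{proof}
Let $L:=C_0/(\lambda\epsilon)$ with $C_0=C_0(n,\eta)$ large. Exponents written $O(1)$ depend only on $n$ and $\eta$. Let $\Theta\subset\Xi$ be the set over which the fibres are non-zero, and put $\nu:=\epsilon\mu|_\Theta$ and $H_\xi:=G_\xi/\epsilon$. Then $\|\nu\|\le2$, $|H_\xi|\le1$ and $\|H_\xi\|_2^2\le L$. For $A\subset\Theta$ write
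\[
u_A(x):=\int_AH_\xi(x\cdot\xi)\,\ud\nu(\xi),
\]
so that $|u_A|\le\nu(A)$ and $Tg=u_\Theta$.

Let $k\le2n+2$. Suppose that every tuple in $A_1\times\dots\times A_k$, outside a set of $\nu^k$-measure at most $t$, contains $n+1$ vectors whose determinant exceeds $V$ in modulus. Expanding the product and using \eqref{plane} with the inequalities of Minkowski and Chebyshev, one obtains
\begin{equation}\label{cheb}
|\{|u_{A_1}\cdots u_{A_k}|>2t\}|\lesssim L^{n+1}t^{-2}V^{-1}.
\end{equation}
Put $a:=L^{-n-2}$ and $b:=a/L$. By Lemmas \ref{oberlin} and \ref{det} there is $v=L^{-O(1)}$ for which
\begin{equation}\label{degenerate}
\nu^{n+1}\{|\det|\le v\}\le b^{2n+2}/L.
\end{equation}
A first consequence of \eqref{cheb} is then the crude bound
\begin{equation}\label{crude}
|\{|u_A|>b\}|\le L^{O(1)}\qquad\text{for all }A\subset\Theta.
\end{equation}

\emph{Step 1: Concentrated pieces.} Let $V:=L^{3n+5}$. For as long as possible choose disjoint sets $A_1,A_2,\ldots\subset\Theta$ such that $\nu(A_j)\ge a$ and $A_j$ lies in a body $Z_j$ of volume at most $2^{n+1}V$. There are at most $2/a$ of them. By Lemma \ref{det}, inequality \eqref{cheb} applies to $n+1$ copies of the remainder $A_0$, with $2t=L^{-n-1}$. Thus $|u_{A_0}|\le1/L$ outside a set of measure $1/L$.

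Call $i,j\ge1$ \emph{adjacent} if $Z_i\subset WZ_j$ and $Z_j\subset WZ_i$, where $W$ is to be chosen. Take $n+1$ vectors from $A_i$ and $n+1$ from $A_j$, each group having determinant greater than $v$ in modulus. Let $V'$ be the largest modulus of a determinant formed from these $2n+2$ vectors. By Cramer's rule, every point of $Z_j$ is a combination of the second group with coefficients $O(V/v)$. Likewise, every vector of the second group is a combination of the first with coefficients at most $V'/v$. So $Z_j\subset CVV'v^{-2}Z_i$, and symmetrically. If $i$ and $j$ are not adjacent it follows that $V'\gtrsim Wv^2/V$, and then \eqref{cheb} and \eqref{degenerate} give
\[
|\{|u_{A_i}|>b,\ |u_{A_j}|>b\}|\le L^{O(1)}/W.
\]
Take $W$ to be a large power of $L$. Then, for $x$ outside an exceptional set of measure $2/L$, one has $|u_{A_0}(x)|\le1/L$ and the indices with $|u_{A_j}(x)|>b$ are pairwise adjacent. The exceptional set may be ignored, since $2/L\le\epsilon^c\lambda^{-P}$.

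\emph{Step 2: Localisation in frequency.} The pieces are grouped by growing balls in the adjacency graph, as in \cite{AP}. Let $D(j,k)$ be the union of the $A_i$ at graph distance at most $3^k$ from $j$. Since $a\le\nu(D(j,k))\le2$, there is $0\le k_j=O(1)$ with
\[
\nu(D(j,k_j+1))\le L^\eta\nu(D(j,k_j)).
\]
Select disjoint sets $D(j,k_j)$ greedily, in order of decreasing $k_j$, and call the corresponding sets $D(j,k_j+1)$ \emph{clusters}. The measures of the clusters sum to at most $2L^\eta$, and every $D(j,0)$ lies in a cluster. If $x$ is not exceptional and $|Tg(x)|>\lambda$, then some cluster $D$ satisfies $|u_D(x)|>\lambda-3/L$.

Each cluster lies in a body $Z$ of volume $L^{O(1)}$. The part of $Z$ on which $|\xi_{n+1}|\le t\max_Z|\xi_{n+1}|$ has volume $O(t|Z|)$. So, by Lemma \ref{oberlin}, after removing a set of $\nu$-measure $1/L$ the cluster meets only $O(\log L)$ layers. It therefore suffices to prove
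\begin{equation}\label{onelayer}
|\{|u_A|>\lambda'\}|\lesssim L^{2\eta}\epsilon^c(\lambda')^{-P}\nu(A)\qquad(L^{-2}\le\lambda'\le1)
\end{equation}
whenever $A\subset\Theta\cap Z$ lies in one layer. Apply a unimodular map which takes this layer into $\{\xi_{n+1}=1\}$, and takes the John ellipsoid of the corresponding slice of $Z$ to a centred ball. One may then assume that $A\subset\Sigma\cap B_\rho$ with $1\le\rho\le L^{O(1)}$.

\emph{Step 3: Localisation in space.} This is a variant of Tao's argument \cite{T}. Let $X$ be a maximal $d$-separated subset of $\{|u_A|>\lambda'\}$, where $d$ is a small multiple of $\lambda'/\rho$. Since $|\nabla u_A|\lesssim\rho$, one has $|u_A|>\lambda'/2$ within distance $d$ of $X$. Hence $\#X\le L^{O(1)}$ by \eqref{crude}.

Let $Y\ge\rho$ be a large power of $L$. Pick $x\in X$, and take the least $k\ge1$ for which $B(x,Y^{k+1})$ contains at most $L^\eta$ times as many points of $X$ as $B(x,Y^k)$. Then $k=O(1)$, whatever the value of $Y$. Record the smaller ball, delete the points of the larger one, and repeat with the remaining points. Pigeonholing in $k$ gives a radius $R=Y^k$ and $YR$-separated points $x_j\in X$ such that
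\begin{equation}\label{sparse}
|\{|u_A|>\lambda'\}|\lesssim L^\eta\sum_j|\{|u_A|>\lambda'/2\}\cap B(x_j,2R)|.
\end{equation}
Put $R':=\rho L^4R$. For $i\ne j$, Lemma \ref{oberlin} shows that the set of $\theta\in A$ with $|(x_i-x_j)\cdot\tilde\theta|\le R'$ has measure $O((\rho^{n+1}L^4/Y)^\alpha)$. Choose $Y$ so that the union of these sets has measure at most $L^{-3}$, and let $A'$ be its complement in $A$.

Fix a smooth probability density $\chi$ on $[-\frac12,\frac12]$ and put $\psi(t):=\int e^{ist}\chi(s)\,\ud s$. Define $g_j$ by replacing $G_\theta(t)$ with
\[
1_{A'}(\theta)\,G_\theta(t)\,\psi\big((t-x_j\cdot\tilde\theta)/R'\big).
\]
This convolves $g$ in $s$ with a modulated probability density, so $g_j$ is $\epsilon$-normalised and supported in $A\times[\frac12,3]$. For $\theta\in A'$ the points $x_j\cdot\tilde\theta$ are $R'$-separated, whence
\[
\sum_j\|g_j\|_2^2\lesssim\|g1_A\|_2^2\le\nu(A).
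\]
On $B(x_j,2R)$ one has $|Tg_j-u_A|\le2L^{-3}\le\lambda'/4$. Apply $\mathbf H(P,c,\delta)$ to a modulation of each $g_j$ and sum in \eqref{sparse}. Since $R\le L^{O(1)}$, this gives \eqref{onelayer} if $\delta$ is small in terms of $n$ and $\eta$.
\end{proof}

The loss in $\epsilon$ is recovered by the following unconditional estimate. The sorting of a function by fibre length is borrowed from Stovall \cite{St2}.

\begin{lemma}\label{fibre}
For each $\delta>0$ there is $P<\infty$ such that $\mathbf H(P,1/n,\delta)$ holds.
\end{lemma}

\begin{proof}
One may assume that $R$ is large. Since $\|Tg\|_\infty^3\le R^{O(1)}\epsilon\|g\|_2^2$, the case $\lambda\le1/R$ is trivial. Let $\lambda>1/R$, let $0<\gamma<\alpha/2$ be small, and put $\ud\nu:=\|g(\theta,\cdot)\|_1\ud\mu$. Write $\n(\theta):=\n(\tilde\theta)$. By \eqref{conormal} the set where $|\n|>R^C$ has $\nu$-measure at most $\lambda/4$, for a suitable $C=C(n)$. Discard it.

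While the remaining set has $\nu$-measure at least $\lambda/4$, choose a body $Z\subset B_{R^C}$ such that the set $A$ of remaining points with $\n\in Z$ maximises $\nu(A)/|Z|^\gamma$, up to a factor $2$. Then remove $A$. Writing $m:=\nu(A)$, comparison with $B_{R^C}$ gives $m\gtrsim\lambda R^{-O(\gamma)}|Z|^\gamma$. Together with Lemma \ref{oberlin} this yields
\begin{equation}\label{mZ}
|Z|\gtrsim(m/\epsilon)^{1/\alpha},\qquad m\gtrsim\lambda^2R^{-O(\gamma)}.
\end{equation}
In particular the process stops. Wherever $|Tg|>\lambda$, one of the pieces satisfies $|T(g1_A)|>\lambda m/2$.

Fix a piece. Apply a unimodular map after which $Z$ is comparable to a ball $B_\rho$; this map and its inverse have norm $R^{O(1)}$. Put $t:=(c\lambda)^{1/\gamma}$ with $c$ small. By maximality, the points of $A$ for which $\n$ is within $t\rho$ of any given hyperplane through the origin have measure at most $\lambda m/8$.

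Partition $A$ into sets $\omega$ by placing $\n$ in cubes of side $t'\rho$, where $t':=c\eta_0t^{n+2}$ and $\eta_0$ is given by Lemma \ref{multi} with loss $\gamma$. Let $F_\omega:=T(g1_\omega)$. If $|T(g1_A)(x)|>\lambda m/2$, then the sets $\omega$ with
\[
|F_\omega(x)|\ge c\lambda m(t')^{n+1}
\]
have total measure at least $\lambda m/4$. From these sets one can therefore choose $n+1$ values of $\n$, each at distance at least $t\rho$ from the span of its predecessors. The corresponding unit vectors have determinant $\gtrsim t^{n+1}$. On each chosen $\omega$ the unit normal varies by $O(t'/t)$, and the square of the $L^2(\sigma_\Cn)$ norm in \eqref{flux} is $O((t\rho)^{-1}\|g1_A\|_2^2)$.

Apply Lemma \ref{multi} with $k=n+1$ and $E_j=|F_{\omega_j}|^2$, and sum over the $O(\lambda^{-O_\gamma(1)})$ possible tuples. The result is
\[
|\{x\in B_R:|T(g1_A)|>\lambda m/2\}|\lesssim\lambda^{-O_\gamma(1)}R^{O(\gamma)}m^{-3}|Z|^{-1/n}\|g1_A\|_2^{2(n+1)/n}.
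\]
By \eqref{mZ} this is $O(\lambda^{-O_\gamma(1)}R^{O(\gamma)}\epsilon^{1/n}\|g1_A\|_2^2)$. Sum over the pieces and take $\gamma$ small.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{removal})]
By dilation, \eqref{local} holds with $R^{2\delta}$ for functions supported over $\Sigma\cap B_R$. If $g$ is $\epsilon$-normalised then $\|g\|_r^P\le\|g\|_2^2$, because $2\le r\le P$. Thus $\mathbf H(P,0,\delta)$ holds for every $\delta>0$.

Apply Proposition \ref{global} to this estimate, and also, with $\eta=1/(8n)$, to the estimate of Lemma \ref{fibre}. For $g$ as in that proposition and any $\eta>0$ one obtains
\[
|\{|Tg|>\lambda\}|\lesssim\min\big\{(\lambda\epsilon)^{-4\eta}\lambda^{-P},\ \epsilon^{1/(2n)}\lambda^{-C}\big\}\qquad(0<\lambda\le1),
\]
where $C=C(n)$. Let $\tilde P>P$. Take a geometric mean which puts a small weight on the second bound, and then choose $\eta$ much smaller than this weight. Since $|Tg|\le1$, it follows that $\|Tg\|_{L^{\tilde P,\infty}}\lesssim\epsilon^c$ for some $c>0$.

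Any $g$ with $|g|\le1$ and $\|g\|_1\le1$ is a sum of such functions over dyadic $\epsilon\le1$. Hence $\|Tg\|_{L^{\tilde P,\infty}}\lesssim1$. By dyadic dilation, $T$ is of restricted weak type $(r(\tilde P),\tilde P)$ for all $P<\tilde P<\infty$. As $r(\tilde P)\le\tilde P$, Marcinkiewicz interpolation gives strong type. The case $p=1$ is trivial.
\end{proof}

\begin{cor}
Suppose that for every $\delta>0$ one has
\[
\|(f\,\ud\mu)\,\check{}\,\|_{L^{P_0}(B_R)}\le A_\delta R^\delta\|f\|_{L^{P_0}(\mu)}
\]
for all $\Sigma\subset\R^n$, all $R\ge1$ and all $f$ supported in $\Sigma\cap B_1$. Then Hickman's conjecture holds in $\R^{n+1}$ for the full range of exponents.
\end{cor}

\begin{proof}
This is the slicing argument of \cite{N,H}. Apply the Hausdorff--Young inequality in $x_{n+1}$, then Minkowski's inequality, and then the hypothesis for each fixed $s$. This bounds $\|Tg\|_{L^{P_0}(B_R)}$ by a multiple of $R^\delta\|g\|_{L^{P_0'}_sL^{P_0}_\theta}\lesssim R^\delta\|g\|_{P_0}$, which is \eqref{local} with $P=P_0$.
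\end{proof}

\paragraph{2. Convex cones in five dimensions.} From now on $n=4$, so that $\alpha=3/5$ and $P_0=8/3$.

\begin{thm}\label{five}
For $n=4$ and $1\le p<25/17$, inequality \eqref{conj} holds with a constant depending only on $p$. In particular, there is an absolute constant $A$ such that
\[
\int_{\R^4}|\hat F(\xi,\phi(\xi))|^2w(\xi)^{1/5}\,\frac{\ud\xi}{\phi(\xi)}\le A\|F\|_{L^{10/7}(\R^5)}^2 .
\]
\end{thm}

By Theorem \ref{removal} it is enough to verify \eqref{local} with $P=25/8$. This is done by comparing $Tg$ with a positive superposition of plane waves. For $\Lambda\ge1$ define
\[
\M g(x):=\int_\Sigma G_\theta^*(x\cdot\tilde\theta)\,\ud\mu(\theta),\qquad G^*(t):=\sup_{t'}\frac{|G(t')|}{(1+|t-t'|/\Lambda)^2}.
\]
Then $|Tg|\le\M g$, and $\M$ is additive over disjoint sets of $\theta$. Fix $10/3<Q<4$ and put $\gamma:=3Q/10-1>0$. For a convex body $K\subset\Omega$ let
\[
W_K(x):=\Big(1+R^{-1}\sup_{\theta\in K}|x\cdot\tilde\theta|\Big)^{-10},\qquad J_K(g):=\int_{\R^5}|Tg|^Q(\M g)^{1-Q/2}\,W_K .
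\]
Functions which vanish almost everywhere are omitted from all the decompositions below.

\begin{prop}\label{weighted}
There is $\Lambda=\Lambda(Q)$ such that, for all $\delta>0$ and $R\ge\Lambda$,
\begin{equation}\label{J}
J_K(g)\lesssim R^\delta|K|^\gamma\mu(\Theta)
\end{equation}
whenever $\Theta\subset\Sigma\cap K$ and $\|g(\theta,\cdot)\|_2\le1_\Theta(\theta)$.
\end{prop}

The proof uses the broad--narrow method of Bourgain and Guth \cite{BG}, together with the following lemma, which is proved in the appendix. For a $C^1$ convex function $\psi$, call an interval $J$ \emph{$\tau$-flat} if $|J|\,|\psi'(J)|\le\tau$.

\begin{lemma}\label{dec}
Let $\psi$ be a $C^1$ convex function on $[-2,2]$ with $|\psi'|\lesssim1$, and let $0<\tau<\frac12$. Let $I_i\subset[-2,2]$ be finitely many intervals, at most $N$ of which meet any one $\tau$-flat interval. If $f_i$ has spectrum in
\[
\{s(\xi,v,1):\xi\in I_i,\ |v-\psi(\xi)|\le\tau,\ \tfrac12\le s\le3\},
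\]
then for $2\le Q\le4$ and $\epsilon>0$,
\[
\Big\|\sum_if_i\Big\|_{L^Q(\R^3)}\lesssim_\epsilon N^{1/2}\tau^{-\epsilon}\Big(\sum_i\|f_i\|_{L^Q(\R^3)}^2\Big)^{1/2}.
\]
\end{lemma}

By Fubini's theorem and Minkowski's inequality, the lemma also applies to functions on $\R^5$ whose spectra are mapped into these sets by a linear surjection. It localises to a cube $B$ of side $\Lambda$ and centre $x_B$ upon multiplying by a Schwartz function with spectrum in $B_{1/\Lambda}$. The norms on the right then carry the weight $w_B(x):=(1+|x-x_B|/\Lambda)^{-100}$. Sharp frequency cut-offs to half-spaces are bounded on $L^Q$ and will be used freely.

\begin{proof}[Proof (of Proposition \ref{weighted})]
Let $h_1$ be small, let $h_2$ be a large power of $h_1$, and put $\rho:=h_2^6$ and $\Lambda:=1/\rho$. These will depend only on $Q$. In this proof, implicit constants are independent of them unless a subscript $h$ appears.

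Fix $R\ge\Lambda$, and let $D$ be the least constant such that $J_K(g)\le D|K|^\gamma\mu(\Theta)$ for all $\Sigma,K,\Theta,g$ as above. This inequality is affine invariant: both sides scale by the power $\alpha(Q/2+1)-1=\gamma+\alpha$ of the determinant. So one may assume that $B_1\subset K\subset B_4$. Then $|Tg|\lesssim\mu(\Theta)\lesssim1$ and
\begin{equation}\label{pointwise}
|Tg|^Q(\M g)^{1-Q/2}\le|Tg|^{Q/2+1}\lesssim|Tg|^{8/3}.
\end{equation}
In particular $D<\infty$. Tile $\R^5$ by cubes $B$ of side $\Lambda$.

\emph{Step 1: The use of decoupling.} Suppose that $\Theta$ is partitioned into sets $\Theta_i$, each lying in a slab of width $O(h)$. Write $F:=Tg$, $F_i:=T(g1_{\Theta_i})$ and $\M_i:=\M(g1_{\Theta_i})$. Consider the cubes $B$ for which
\begin{equation}\label{localdec}
\|F\|_{L^Q(B)}\le\Delta\Big(\sum_i\|F_i\|_{L^Q(w_B)}^2\Big)^{1/2}.
\end{equation}
By H\"older's inequality the $Q$th power of the right side is at most
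\[
\Delta^Q\,\M g(x_B)^{Q/2-1}\sum_i\M_i(x_B)^{1-Q/2}\|F_i\|_{L^Q(w_B)}^Q.
\]
Between $x_B$ and $x$, each of $\M g$, $\M_i$ and $W_K$ changes by a factor $O((1+|x-x_B|/\Lambda)^{10})$. These cubes therefore contribute $O(\Delta^Q\sum_iJ_K(g1_{\Theta_i}))$ to $J_K(g)$. If $K_i$ is the intersection of $K$ with the $i$th slab, then $|K_i|\lesssim h$ and $W_K\le W_{K_i}$. So the contribution is
\begin{equation}\label{narrow}
O(\Delta^Qh^\gamma D\mu(\Theta)).
\end{equation}

For $\theta\in\Theta$ let $y(\theta)$ be the outer normal to $\Sigma$ with $y(\theta)\cdot\theta=1$. It lies on the boundary of the polar body $K^\circ\subset B_1$. Define the set of approximate normals
\[
\mathcal N(\theta):=\{y\in K^\circ:y\cdot\theta\ge1-h_2\}.
\]
Call $\theta$ \emph{regular} if $\mathcal N(\theta)$ lies within $h_1$ of some line, and \emph{singular} otherwise. If $\Theta$ is split into $k$ parts, then $J_K(g)$ is at most $k^Q$ times the sum of the corresponding quantities for the parts. The two kinds of point may thus be treated separately.

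\emph{Step 2: Singular points.} For singular $\theta$ the set $\mathcal N(\theta)$ contains a triangle $y_1y_2y_3$ of area $\gtrsim h_1^2$. Split these points into $h_1^{-O(1)}$ groups, in each of which the vertices vary by at most $h_1^{10}$. Fix a group and one of its members $\theta$. Let $V$ be the plane spanned by the centroid $\bar y$ of its triangle and a unit vector $e$ orthogonal to $y_1,y_2,y_3$. Since $y_j\cdot\theta=1+O(h_2)$, one has
\[
|\det(y_2-y_1,y_3-y_1,\bar y,e)|\gtrsim h_1^2.
\]
The projection of the triangle to $V^\perp$ therefore contains a centred disc of radius $\gtrsim h_1^2$. Consequently every triangle of the group meets $V$.

It follows that the group projects onto $V$ within $O(h_2)$ of the boundary of the projection of $K$. Cover this curve by $O(1)$ convex Lipschitz graphs, splitting the group accordingly, and smooth the graphs with error $h_2$. For each graph take consecutive intervals with $|I_i|\,|\psi'(I_i)|=\tau\sim h_2$, the last possibly smaller. A $\tau$-flat interval meets $O(1)$ of them. Lemma \ref{dec} gives \eqref{localdec} on every cube, with $\Delta\lesssim_\epsilon h_2^{-\epsilon}$ and with each $\Theta_i$ in a slab of width $O(h_2)$. By \eqref{narrow}, the singular points contribute
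\begin{equation}\label{sing}
O_\epsilon\big(h_1^{-C}h_2^{\gamma-4\epsilon}D\mu(\Theta)\big),
\end{equation}
where $C$ is absolute.

\emph{Step 3: A partition of the regular points.} Now assume that every point of $\Theta$ is regular. For $y$ interior to $(1+h_1)K^\circ$ put
\[
\|z\|_y:=\sup_{\xi\in K}\frac{|z\cdot\xi|}{1+h_1-y\cdot\xi}.
\]
The unit ball of this norm consists of those $z$ with $y\pm z\in(1+h_1)K^\circ$; it is a Macbeath region, as in \cite{ELR}. If $\|y'-y\|_y\le t<1$, then the denominators at $y'$ and $y$ have ratio in $[1-t,1+t]$.

Write $U_i(t):=\{y:\|y-y_i\|_{y_i}<t\}$, and choose a maximal family of points $y_i\in y(\Theta)$ for which the $U_i(1/30)$ are disjoint. The sets $U_i(1/10)$ then cover $y(\Theta)$. Partition $\Theta$ into sets $\Theta_i$ with $y(\Theta_i)\subset U_i(1/10)$. For $\theta\in\Theta_i$, taking $\xi=\theta$ above gives $0\le1-y_i\cdot\theta\le h_1$. So $\Theta_i$ lies in a slab of width $O(h_1)$.

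The following property will be needed:
\begin{equation}\label{line}
\text{the $h_1$-neighbourhood of a line meets $O(\log(1/h_1))$ of the sets $U_i(2/5)$.}
\end{equation}
Since $\|z\|_{y_i}\le4|z|/h_1$, it is enough to count the $U_i(1/2)$ which meet each of $O(1)$ parallel lines. These sets are at distance $\gtrsim h_1$ from the boundary of $(1+h_1)K^\circ$. Decompose a chord of that body dyadically towards its endpoints. The relevant part of the chord is then covered by $O(\log(1/h_1))$ sets $\{\|\cdot-y\|_y\le1/2\}$. By comparability of the norms and a volume count, each of these meets $O(1)$ of the $U_i(1/2)$. This proves \eqref{line}.

Cut each $\Theta_i$ further into sets $\omega$ on which $y(\theta)$ varies by at most $c\eta_0\rho^3$, where $\eta_0$ comes from Lemma \ref{multi}. There are $O_h(1)$ such sets. Put $F_\omega:=T(g1_\omega)$. Given a cube $B$, call $\omega$ and its points \emph{significant} if
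\[
\|F_\omega\|_{L^Q(w_B)}\ge c_h\|F\|_{L^Q(B)},
\]
where $c_h>0$ is small. Call $B$ \emph{narrow} if the significant normals $y(\theta)$ all lie within $\rho$ of an affine $2$-plane, and \emph{broad} otherwise.

\emph{Step 4: Broad cubes.} For broad $B$ there are significant $\theta_j\in\omega_j$, $1\le j\le4$, such that the normals $(y(\theta_j),-1)$ to $\Cn$ have wedge product $\gtrsim\rho^3$. Put $E_j:=|F_{\omega_j}|^2*(1+|\cdot|)^{-10}$. As the spectra are bounded, $\|F_{\omega_j}\|_{L^Q(w_B)}^2\lesssim_h\inf_BE_j$. Hence
\[
\int_B|F|^{8/3}\lesssim_h\int_B\prod_jE_j^{1/3}.
\]
Let $e$ be a unit vector orthogonal to the four normals, and for $x\in e^\perp$ put $\bar E_j(x):=\int E_j(x+te)\,\ud t$. Each $E_j$ varies by a bounded factor over unit distances, so
\[
\int\prod_jE_j^{1/3}(x+te)\,\ud t\lesssim\Big(\int\prod_jE_j^{1/4}(x+te)\,\ud t\Big)^{4/3}\le\prod_j\bar E_j(x)^{1/3}.
\]
By \eqref{flux} and \eqref{conormal}, the functions $\bar E_j$ satisfy the hypotheses of Lemma \ref{multi} on $e^\perp$, with $k=4$ and
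\[
\Phi_j\lesssim\int_\Theta\kappa^{1/5}\ud\mu\le\Big(\int_\Sigma\kappa\,\ud\sigma\Big)^{1/4}\mu(\Theta)^{3/4}\lesssim\mu(\Theta)^{3/4}.
\]
Apply that lemma on balls of radius $R$, sum against $W_K$, and sum over the quadruples. In view of \eqref{pointwise}, the broad cubes contribute $O_h(R^\delta\mu(\Theta))$.

\emph{Step 5: Narrow cubes.} It is claimed that \eqref{localdec} holds for narrow $B$, with $\Delta\lesssim_\epsilon h_2^{-\epsilon}$. If $c_h$ is small enough, the insignificant $F_\omega$ can be absorbed into the left side. So it suffices to prove this when all the points are significant.

Write the $2$-plane as $y_0+\Pi$, with $\Pi$ linear and $|y_0|\le2$. Then $y(\theta)=y_0+z(\theta)+O(\rho)$ with $z(\theta)\in\Pi$. Let $\zeta(\theta)$ be the orthogonal projection of $\theta$ to $\Pi$. If $|\zeta(\theta)|\le h_2/10$ for some $\theta$, then all the normals belong to $\mathcal N(\theta)$. Since $\theta$ is regular, \eqref{line} shows that only $O(\log(1/h_1))$ indices $i$ occur, and the Cauchy--Schwarz inequality suffices. So assume that $|\zeta(\theta)|>h_2/10$ throughout.

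Choose a smooth, positively curved convex body $\Gamma\subset\Pi$ which contains all the $z(\theta)$ and lies within $\rho$ of their convex hull. Let $H$ be its support function. From $y(\theta')\cdot\theta\le1=y(\theta)\cdot\theta$ one deduces
\begin{equation}\label{support}
H(\zeta(\theta))=z(\theta)\cdot\zeta(\theta)+O(\rho)=1-y_0\cdot\theta+O(\rho).
\end{equation}
Following \cite{BR}, let $\zeta'$ minimise $H(\zeta')-z(\theta)\cdot\zeta'+|\zeta'-\zeta(\theta)|^2$. The first two terms have non-negative sum, and the minimum is $O(\rho)$ by \eqref{support}. Hence
\[
|\zeta'-\zeta(\theta)|\lesssim\rho^{1/2},\qquad\nabla H(\zeta')=z(\theta)-2(\zeta'-\zeta(\theta)).
\]
Consider the linear surjection $s\tilde\theta\mapsto s(\zeta(\theta),1-y_0\cdot\theta)$. It maps the spectrum of $F_i$ into the $O(\rho^{1/2})$-neighbourhood of
\[
\{(\zeta,H(\zeta)):h_2\lesssim|\zeta|\lesssim1,\ y_0+\nabla H(\zeta)\in U_i(1/5)\}.
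\]

Here $y_0+\nabla H$ takes values in the convex curve $y_0+\partial\Gamma$. In the norm $\|\cdot\|_{y_i}$, the part of this curve inside $U_i(2/5)$ has length $O(1)$. A component of that part which meets $U_i(1/5)$ is either the whole curve or has length $\gtrsim1$. So the part of the curve in $U_i(1/5)$ is covered by $O(1)$ arcs contained in $U_i(2/5)$.

Localise to $B$, and cut the $\zeta$-plane into four sectors and $O(\log(1/h_2))$ dyadic pieces. After a rotation and a dilation, each piece has the form $\zeta=s(\xi,1)$ with $|\xi|\le1$ and $1\le s\le2$. Put $\psi(\xi):=H(\xi,1)$ and $\tau:=C\rho^{1/2}/h_2$. The spectrum for the index $i$ is now within $\tau$ of the cone over the graph of $\psi$. It lies above $O(1)$ intervals, namely those corresponding to the arcs just found, enlarged by $\tau$. Split the $i$th function accordingly.

Over a $\tau$-flat interval $J$, the curve $\nabla H(\xi,1)$ has length $O(|\psi'(J)|)$ and turns through an angle $O(|J|)$. It therefore stays within $O(\tau)$ of a line. The same holds over the two adjoining intervals of length $\tau$. By \eqref{line}, Lemma \ref{dec} applies with $N\lesssim\log(1/h_1)$, and the claim follows.

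\emph{Step 6: Conclusion.} Combining Steps 4 and 5 with \eqref{narrow} and \eqref{sing}, one obtains
\[
D\le C_{h,\delta}R^\delta+C_\epsilon h_2^{-4\epsilon}\big(h_1^\gamma+h_1^{-C}h_2^\gamma\big)D.
\]
Take $h_2:=h_1^{k}$ with $k\ge20+C/\gamma$, then $\epsilon:=\gamma/(8k)$, and finally $h_1$ so small that the last term is at most $D/2$. Since $D$ is finite, \eqref{J} follows.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{five})]
One may assume that $R$ is large. First let $\|g(\theta,\cdot)\|_2\le1_\Theta(\theta)$ with $\Theta\subset\Sigma\cap B_1$, and put $m:=\mu(\Theta)\lesssim1$. As $G_\theta$ has bounded spectrum, $\|G_\theta^*\|_2\lesssim_\Lambda1$. By \eqref{plane} and Lemmas \ref{oberlin} and \ref{det},
\[
\|\M g\|_{10}^5\lesssim\int_{\Theta^5}|\det(\tilde\theta_0,\dots,\tilde\theta_4)|^{-1/2}\ud\mu^5\lesssim\sum_{t\text{ dyadic}}t^{-1/2}\min\{t^{3/5}m^4,m^5\}\lesssim m^{25/6}.
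\]
Put $\vartheta:=10/(9+Q/2)$, so that $\vartheta(Q/2-1)=10(1-\vartheta)$ and $\vartheta<15/16$. H\"older's inequality and Proposition \ref{weighted}, with $K=\Omega\cap\overline{B_1}$, give
\[
\int_{B_R}|Tg|^{\vartheta Q}\lesssim J_K(g)^\vartheta\,\|\M g\|_{10}^{10(1-\vartheta)}\lesssim R^\delta m^{\vartheta+\frac{25}3(1-\vartheta)}\lesssim R^\delta m^{35/24}.
\]
As $Q$ decreases to $10/3$, the exponent $\vartheta Q$ decreases to $25/8$. If $m\ge R^{-3}$, a further application of H\"older's inequality therefore gives
\[
\|Tg\|_{L^{25/8}(B_R)}\lesssim R^\delta m^{7/15}\qquad\text{for every }\delta>0.
\]
If $m<R^{-3}$ the same bound follows from $|Tg|\lesssim m$.

Now $r(25/8)=15/7$. Let $g$ be any function supported over $\Sigma\cap B_1$ with $\|g\|_{15/7}=1$, so that $\int\|g(\theta,\cdot)\|_2^{15/7}\ud\mu\lesssim1$. Decompose $g$ according to the dyadic size of $\|g(\theta,\cdot)\|_2$. Each of the $O(\log R)$ sizes in $[R^{-2},R^2]$ contributes $O(R^\delta)$ to the $L^{25/8}(B_R)$ norm. The remaining sizes together contribute $O(R^{-2})$ pointwise, and hence $O(1)$ in norm. This proves \eqref{local} with $P=25/8$, and Theorem \ref{removal} gives \eqref{conj} for $p'>25/8$.
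\end{proof}

Hickman showed \cite[Proposition 4]{H} that if the Strichartz inequality holds with constant $A$ and with a continuous weight $\psi\ge0$ in place of $w^{1/(n+1)}$, then $\psi\le cA^2w^{1/(n+1)}$ away from the origin, where $c$ is independent of $\phi$. Theorem \ref{five} supplies the converse for $n=4$.

\begin{cor}
Let $\psi\ge0$ be continuous on $\R^4$. The least constant $A\in[0,\infty]$ for which
\[
\int_{\R^4}|\hat F(\xi,\phi(\xi))|^2\psi(\xi)\,\frac{\ud\xi}{\phi(\xi)}\le A\|F\|_{L^{10/7}(\R^5)}^2\qquad\text{for all }F\in\mathcal S(\R^5)
\]
is comparable, with absolute constants, to the least $A'$ such that $\psi\le A'w^{1/5}$ on $\R^4\setminus\{0\}$.
\end{cor}

\begin{remark}
For $n\ge5$ the narrow case leads to cones over convex surfaces of dimension $n-3$, and Lemma \ref{dec} no longer suffices. This is why the argument of this section stops at $n=4$.
\end{remark}

\paragraph{3. Appendix: Cones over convex curves.} The proof of Lemma \ref{dec} combines two known devices: Fefferman's biorthogonality argument \cite{F}, in the form used for general convex curves by Seeger and Ziesler \cite{SZ}, and the iteration of Pramanik and Seeger \cite{PS} (see also \cite{BD}).

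\begin{proof}[Proof (of Lemma \ref{dec})]
Fix a large integer $M$ and put $\eta:=\tau^{1/M}$. At a cost $O(1/\eta)$ one may assume that $s$ lies in an interval of length $\eta$. For an interval $J$, let $f_J$ denote the frequency restriction of $f$ to $\xi\in J$.

Suppose first that $\psi$ is defined on $[0,1]$, with $\psi(0)=0$ and $0\le\psi'\le1$, and that $|v-\psi(\xi)|\lesssim\eta$ on the spectrum of $f$. Partition $[0,1]$ into consecutive intervals with $|J|\,|\psi'(J)|=\eta$, the last possibly smaller. All but the last have length at least $\eta$. It is claimed that
\begin{equation}\label{onestep}
\|f\|_Q\lesssim\log(2/\eta)\Big(\sum_J\|f_J\|_Q^2\Big)^{1/2}.
\end{equation}
Treat the last interval separately, and sort the others by their dyadic length $\ell$. Within one class, a coincidence between two sums of two frequencies gives
\[
\xi_1+\xi_4=\xi_2+\xi_3+O(\eta),\qquad\psi(\xi_1)+\psi(\xi_4)=\psi(\xi_2)+\psi(\xi_3)+O(\eta).
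\]
One may assume that $\xi_1\le\xi_2\le\xi_3$, so that $\xi_4\ge\xi_3-O(\eta)$. Let $\tilde\psi\ge0$ be $\psi$ minus its tangent line at $\xi_2$. The quantities $\tilde\psi(\xi_1)$ and $\tilde\psi(\xi_4)-\tilde\psi(\xi_3)$ are each at least $-O(\eta)$ and their sum is $O(\eta)$. So both are $O(\eta)$.

Suppose that $k$ intervals of the class lie in $[\xi_1,\xi_2]$, or in $[\xi_3,\xi_4]$. On the one farthest from $\xi_2$ one has $|\tilde\psi'|\gtrsim(k-1)\eta/\ell$, and hence $k=O(1)$. Thus the spectra of the products $f_Jf_{J'}$ have bounded overlap, and Plancherel's theorem gives \eqref{onestep} for $Q=4$. The spectrum of each $f_J$ lies in a polyhedron with $O(1)$ faces on which $|v-\psi(\xi)|\lesssim\eta$. Interpolation with $Q=2$, using the projections to these polyhedra, gives the remaining cases.

In general, start from a partition of $[-2,2]$ into $O(1)$ intervals which are $1$-flat. An $\eta^k$-flat interval is brought to the normalisation above by rescaling it to $[0,1]$, subtracting a tangent line and dividing by $\eta^k$. This is a linear change of frequency variables which preserves $s$. Iteration produces nested partitions $\mathcal P_0,\dots,\mathcal P_M$, in which the intervals of $\mathcal P_k$ are $\eta^k$-flat and each has $O(1/\eta)$ children. By \eqref{onestep}, functions whose spectra satisfy $|v-\psi(\xi)|\le\tau$ decouple into each $\mathcal P_k$ with constant $(C\log(2/\eta))^M$.

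Each $I_i$ is the union of the $O(M/\eta)$ maximal intervals of these partitions which it contains, and of at most two subsets of intervals of $\mathcal P_M$. Cut $f_i$ accordingly. Sort all the pieces into $O(M/\eta)$ families, each of which involves a single level $k$ and at most one piece for each $i$. In such a family an interval of $\mathcal P_k$ carries at most $N$ pieces, because the corresponding $I_i$ all meet a common interval of $\mathcal P_M$. Decoupling into $\mathcal P_k$ and the Cauchy--Schwarz inequality now give the lemma with constant
\[
O\big(N^{1/2}M\eta^{-2}(C\log(2/\eta))^M\big).
\]
It remains to take $M>2/\epsilon$.
\end{proof}

\end{document}
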